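\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{{\mathcal Q}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\hatG}{\widehat{G}}
\newcommand{\qdim}{\dim_q}
\newcommand{\id}{{\rm id}}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\mult}{mult}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[$^*$-regularity beyond the Kac case]
{Growth of discrete quantum groups and $^*$-regularity of the Fourier algebra beyond the Kac case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
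D'Andrea, Pinzari and Rossi proved that the Fourier algebra $A(G)$ of a compact quantum group of Kac type and polynomial growth is $^*$--regular. We remove the Kac assumption: for every $G$ of polynomial growth, the involutive Banach algebra generated by $A(G)$ is $^*$--regular. In fact, every closed ideal of $C(G)$ contains a dense set of absolutely convergent sums $\sum x_ky_k^*$ with $x_k,y_k\in A(G)$. For Kac type these sums lie in $A(G)$, and we replace polynomial growth by a Beurling-Domar condition. The adjoints cannot be dispensed with in general: if $G$ has polynomial growth and $C(G)$ is separable of type I, then $A(G)$ itself is $^*$--regular if and only if $G$ is of Kac type.
\end{abstract}

\maketitle

\section{Introduction}

A Banach $^*$--algebra is $^*$--regular when it determines all the closed ideals of its enveloping $C^*$--algebra. Boidol, Leptin, Sch\"urmann and Vahle \cite{BLSV} established this property for the $L^1$--algebra of a group of polynomial growth, by means of Dixmier's functional calculus \cite{Dixmier}. D'Andrea, Pinzari and Rossi \cite[Theorem 6.2]{DPR} obtained a quantum counterpart: the Fourier algebra $A(G)$ of a compact quantum group $G$ is $^*$--regular, provided that $G$ is of Kac type and its Hopf algebra $\Q_G$ has polynomial growth.

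The Kac assumption excludes the $q$-deformations of compact Lie groups, which do have polynomial growth, and the problem of treating the general case was raised in \cite[Sect. 7]{DPR}. Since then, Caspers and Skalski \cite{CS} have shown that $\Q_G$ has several $C^*$--norms for the $q$-deformations. Representations of weighted Fourier algebras have been studied in \cite{FL,LV}, and Flores \cite{Flores} has extended Dixmier's calculus to Fell bundles over groups of polynomial growth. To our knowledge, neither hypothesis of the theorem of \cite{DPR} has been weakened for quantum groups. In this paper we remove the first and weaken the second.

Outside the Kac case $A(G)$ is not stable under the involution of $C(G)$. We therefore consider the involutive Banach algebra $A^\sharp(G)$ that it generates, together with the subspace
$$W(G)=\Big\{\sum_k x_ky_k^*:\ x_k,y_k\in A(G),\ \sum_k\|x_k\|_1\|y_k\|_1<\infty\Big\}.$$
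Both coincide with $A(G)$ for Kac type. Our main result, Theorem \ref{main}, shows that for {\it every} $G$ of polynomial growth each closed ideal of $C(G)$ has dense intersection with $W(G)$. Hence $A^\sharp(G)$ is $^*$--regular and has a unique $C^*$--norm. The theorem also covers a range of intermediate growth. For Kac type it only requires that the growth sequences $b(u,n)$ of Banica and Vergnioux \cite{BV} satisfy
$$\sum_{n\geq1}\frac{\log b(u,n)}{n^2}<\infty.$$

The proofs in \cite{Dixmier,DPR} compare an $L^1$--norm with an $L^2$--norm. This comparison involves quantum dimensions, so on polynomials of degree $n$ it loses a factor exponential in $n$ as soon as $G$ is not of Kac type. We prove instead that, under polynomial growth, the norms of $W(G)$ and $C(G)$ differ on such polynomials by at most a power of $n$. Convolution by a suitable state close to the counit maps $C(G)$ into $W(G)$, with a bound that involves only vector dimensions. We then invert this convolution by an argument from complex analysis, in which the exponential loss enters only through its $n$-th root.

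We also answer the questions of \cite[Sect. 7]{DPR} about $A(G)$ itself, endowed with the modified involution $a\mapsto a^\bullet$ considered there. This algebra always has a $C^*$--norm. However, $^*$--regularity forces every closed ideal of $C(G)$ to be invariant under the scaling group. When $C(G)$ is separable of type I, a theorem of Krajczok \cite{Krajczok} then implies that $G$ is of Kac type. For $\SU_q(2)$ even uniqueness of the $C^*$--norm fails, and passing to a weighted subalgebra does not restore it. Thus one factor from $A(G)$ is not enough in our main theorem, while two are.

Several ingredients have earlier sources. The state close to the counit comes from a quantitative form of the fact that subexponential growth implies coamenability \cite{BV}. The formula for the convolution is an instance of Fell absorption. The need to control a representation together with its adjoint is familiar from the similarity problem \cite{BDS,BY}. The functional calculus is the classical non-quasianalytic one \cite{Ingham,Domar}, which has been applied to weighted group algebras in \cite{DLM}; see also \cite{SS,CW} for spectral invariance on groups of intermediate growth. For Kac type our proof just combines this calculus with the $L^1$--$L^2$ comparison. The main new step is Theorem \ref{nikolskii}.

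Sect. \ref{prel} fixes the notation, and Sect. \ref{envelope} introduces $W(G)$ and $A^\sharp(G)$. The comparison of norms is carried out in Sect. \ref{inequality} and applied to $^*$--regularity in Sect. \ref{regularity}. Sect. \ref{bullet} treats the $^\bullet$--involution.

\section{Preliminaries on growth and the Fourier algebra}\label{prel}

\subsection{Compact quantum groups and growth}
We use the conventions of \cite{DPR} and refer to \cite{NTbook} for the general theory. Let $G$ be a compact quantum group with coproduct $\Delta$ and Haar state $h$, and let $\Q_G$ be its Hopf $^*$--algebra of matrix coefficients. Throughout, $C(G)$ is the {\it maximal} $C^*$--completion of $\Q_G$, its norm is $\|\cdot\|$, and $\|a\|_2=h(a^*a)^{1/2}$. Representations of $G$ are unitary and finite dimensional, and $\hatG$ is a complete set of irreducible ones.

Each $v\in\hatG$ comes with a positive invertible operator $F_v$ such that $\Tr(F_v)=\Tr(F_v^{-1})=\qdim(v)$. Kac type means that $F_v=1$ for all $v$. We take the coefficients $v_{jk}$ in an orthonormal basis of eigenvectors of $F_v$, with eigenvalues $F_{v,j}$. The orthogonality relations then read
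\begin{equation}\label{orth}
h(v_{jk}^*w_{lm})=\delta_{v,w}\delta_{j,l}\delta_{k,m}\frac{F_{v,j}}{\qdim(v)}.
\end{equation}
In particular the characters $\chi_v=\sum_jv_{jj}$, $v\in\hatG$, are orthonormal.

Given a representation $u$, let $|v|$ be the least $k\geq0$ such that $v\subset u^{\otimes k}$, whenever there is one. Let $V_n$ be the span of the coefficients of the $v\in\hatG$ with $|v|\leq n$, and set
$$b(u,n)=\dim(V_n)=\sum_{|v|\leq n}\dim(v)^2,\qquad D(u,n)=\max_{|v|\leq n}\dim(v).$$
Thus $V_nV_m\subset V_{n+m}$ and $D(u,n)^2\leq b(u,n)$. We say that $G$ has {\it polynomial growth} if $b(u,n)$ is polynomially bounded for every $u$.

We call $u$ {\it symmetric} if it is self-conjugate and contains the trivial representation. In this case $|\overline v|=|v|$, and $|v|\leq n$ if and only if $v\subset u^{\otimes n}$. Every element of $\Q_G$ lies in $V_1$ for some symmetric $u$.

\subsection{The Fourier algebra and $^*$--regularity}
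Write $a\in\Q_G$ as $a=\sum_va_v$, with $a_v=\sum_{j,k}\lambda^v_{jk}v_{jk}$, and put $\Lambda_v=(\lambda^v_{jk})$. The Fourier algebra $A(G)$ is the completion of $\Q_G$ in the norm
$$\|a\|_1=\sum_{v\in\hatG}\Tr|\Lambda_v|.$$
It is a Banach algebra, and it embeds contractively into $C(G)$. For Kac type, the involution of $C(G)$ restricts to an isometry of $A(G)$. See \cite[Sect. 5]{DPR} for these facts.

By \eqref{orth}, the Hilbert-Schmidt norm of $F_v^{1/2}\Lambda_v$ is $\qdim(v)^{1/2}\|a_v\|_2$. That of $F_v^{-1/2}$ is $\qdim(v)^{1/2}$, so $\Tr|\Lambda_v|\leq\qdim(v)\|a_v\|_2$. For symmetric $u$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{crude}
\|a\|_1\leq\Big(\sum_{|v|\leq n}\qdim(v)^2\Big)^{1/2}\|a\|_2\leq\qdim(u)^n\|a\|,\qquad a\in V_n.
\end{equation}

Let $A$ be a Banach $^*$--algebra admitting a $C^*$--norm, regarded as a subalgebra of its enveloping $C^*$--algebra $C^*(A)$. It is {\it $^*$--regular} if intersection with $A$ is a homeomorphism between the spaces of kernels of irreducible $^*$--representations of $C^*(A)$ and of $A$. Equivalently, $\I\cap A$ is dense in $\I$ for every closed ideal $\I$ of $C^*(A)$, and this is the form we shall use. A $^*$--regular algebra has a unique $C^*$--norm \cite{Barnes,BLSV}.

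\section{The involutive envelope of the Fourier algebra}\label{envelope}

Let $\M$ be the set of finite products of elements of the form $x$ or $x^*$, where $x\in\Q_G$ and $\|x\|_1\leq1$. It is a $^*$--semigroup in the unit ball of $C(G)$.

\begin{defn}
The {\it involutive envelope} $A^\sharp(G)$ of $A(G)$ consists of the elements of $C(G)$ of the form $a=\sum_k\lambda_km_k$, with $m_k\in\M$ and $\sum_k|\lambda_k|<\infty$. Its norm $\|a\|_\sharp$ is the infimum of $\sum_k|\lambda_k|$ over all such expressions.

The {\it weak product} $W(G)$ consists of the elements of $C(G)$ of the form $a=\sum_kx_ky_k^*$, with $x_k,y_k\in A(G)$ and $\sum_k\|x_k\|_1\|y_k\|_1<\infty$. Its norm $\|a\|_W$ is the infimum of the latter sums.
\end{defn}

Any Banach $^*$--subalgebra of $C(G)$ with isometric involution which contains $A(G)$ contractively has $\M$ in its unit ball, and so contains $A^\sharp(G)$. In this sense $A^\sharp(G)$ is the smallest possible involutive enlargement of $A(G)$.

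\begin{prop}\label{basic}
Let $G$ be a compact quantum group.
\begin{itemize}
\item[{\rm a)}] $W(G)$ is a Banach space, $A^\sharp(G)$ is a Banach $^*$--algebra in which $\Q_G$ is dense, and there are contractive inclusions
$$A(G)\subset W(G)\subset A^\sharp(G)\subset C(G).$$
\item[{\rm b)}] $C^*(A^\sharp(G))=C(G)$.
\item[{\rm c)}] If $G$ is of Kac type then $A(G)=W(G)=A^\sharp(G)$ isometrically.
\end{itemize}
\end{prop}

\begin{proof}
The space $W(G)$ is the projective tensor product of $A(G)$ and its conjugate space, divided by the kernel of a contraction into $C(G)$. Likewise, $A^\sharp(G)$ is the semigroup algebra $\ell^1(\M)$ divided by the kernel of a contractive $^*$--homomorphism into $C(G)$, and $\M$ spans $\Q_G$. Every $x\in A(G)$ is the sum of its components $x_v\in\Q_G$, with $\sum_v\|x_v\|_1=\|x\|_1$. Hence $\|x\|_\sharp\leq\|x\|_1$ and $\|xy^*\|_\sharp\leq\|x\|_1\|y\|_1$. This proves a).

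A $^*$--representation $\pi$ of $A^\sharp(G)$ is contractive. It satisfies $\|\pi(a)\|\leq\|a\|$ on $\Q_G$ by maximality of the norm, and then on $A^\sharp(G)$ by density. This proves b). Finally, for Kac type $\M$ lies in the unit ball of $A(G)$, which gives c).
\end{proof}

\section{An inequality of Nikolskii type}\label{inequality}

In this section $G$ is any compact quantum group and $u$ is a fixed symmetric representation, of dimension $d$. We omit $u$ from $b(u,n)$ and $D(u,n)$, and set
$$\delta_N=\sqrt{2d}\ \frac{\log(4b(N))}{N},\qquad N\geq1.$$

\begin{thm}\label{nikolskii}
Let $n,N\geq1$ and let $\sigma$ satisfy $n\delta_N\leq\sigma\leq1/4$. Then
$$\|a\|_W\leq\frac{1}{\sigma}\,\qdim(u)^{4n\sigma}\,b(n)\,D(N)^3\,\|a\|,\qquad a\in V_n.$$
\end{thm}

For $\sigma$ of order $1/n$, the quantum dimension contributes only a constant, in contrast with \eqref{crude}. The proof rests on three lemmas. The first provides a state close to the counit.

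\begin{lemma}\label{folner}
For every $N\geq1$ there is $\xi=\sum_{|v|\leq N}c_v\chi_v$, with $c_v\geq0$ and $\sum_vc_v^2=1$, such that the state $\omega(a)=h(\xi^*a\xi)$ of $C(G)$ satisfies
$$\|(\id\otimes\omega)(v)-1\|\leq n\delta_N\qquad\text{whenever }|v|\leq n.$$
\end{lemma}

\begin{proof}
Sums run over the irreducible representations contained in tensor powers of $u$. Put $\varepsilon=\log(4b(N))/(2N)$ and $f(v)=\max\{e^{-\varepsilon|v|}-e^{-\varepsilon N},0\}$, and define
$$\xi_0=\sum_vf(v)\dim(v)\chi_v,\qquad Z=\sum_{|v|\leq N}e^{-2\varepsilon|v|}\dim(v)^2\geq1.$$
Since $e^{-\varepsilon N}b(N)^{1/2}=1/2$, the triangle inequality yields $\|\xi_0\|_2\geq Z^{1/2}-1/2\geq Z^{1/2}/2$.

Let $m(v,w)=\mult(w,u\otimes v)\dim(v)\dim(w)$. As $u$ is self-conjugate, Frobenius reciprocity shows that $m(v,w)=m(w,v)$. Moreover $\sum_wm(v,w)=d\dim(v)^2$, and $m(v,w)=0$ if $|v|$ and $|w|$ differ by more than $1$. Therefore
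\begin{align*}
d\|\xi_0\|_2^2-h(\xi_0^*\chi_u\xi_0)&=\frac12\sum_{v,w}m(v,w)(f(v)-f(w))^2\\
&\leq\sum_{|v|<N}\ \sum_{|w|=|v|+1}m(v,w)\,\varepsilon^2e^{-2\varepsilon|v|}\leq d\varepsilon^2Z.
\end{align*}
Set $\xi=\xi_0/\|\xi_0\|_2$. By unitarity of $u$,
$$\sum_{j,k}\|(u_{jk}-\delta_{j,k})\xi\|_2^2=2d-2\omega(\chi_u)\leq8d\varepsilon^2=\delta_N^2.$$
Hence the operator $\zeta\mapsto(u-1)(\zeta\otimes\xi)$, from the space $H_u$ of $u$ to $H_u\otimes L^2(G)$, has norm at most $\delta_N$.

On $H_u^{\otimes n}\otimes L^2(G)$ we have $u^{\otimes n}=U_1\cdots U_n$, where $U_k$ is the unitary $u$ acting on the $k$-th copy of $H_u$ and on $L^2(G)$. From
$$U_1\cdots U_n-1=\sum_{k=1}^nU_1\cdots U_{k-1}(U_k-1)$$
we get $\|(u^{\otimes n}-1)(\zeta\otimes\xi)\|\leq n\delta_N\|\zeta\|$ for all $\zeta\in H_u^{\otimes n}$. Thus $\|(\id\otimes\omega)(u^{\otimes n})-1\|\leq n\delta_N$, and this bound passes to subrepresentations.
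\end{proof}

With $\omega$ as above, consider the convolution operator
$$T=(\omega\otimes\id)\circ\Delta:C(G)\to C(G).$$
It is unital and completely positive, hence contractive, and it preserves each $V_n$.

\begin{lemma}\label{smoothing}
For all $a\in V_n$ we have $\|T(a)\|_W\leq b(n)D(N)^3\|a\|$.
\end{lemma}

\begin{proof}
Unitarity of $v$ gives
$$\sum_{j,k}\Delta(v_{jk})(1\otimes v_{jk}^*)=\sum_{j,r}v_{jr}\otimes\sum_kv_{rk}v_{jk}^*=\chi_v\otimes1.$$
We insert this identity and its adjoint into
$$T(a)=(h\otimes\id)\big((\xi^*\otimes1)\Delta(a)(\xi\otimes1)\big).$$
By invariance of $h$, the result is
\begin{equation}\label{absorption}
T(a)=\sum_{v,w}c_vc_w\sum_{j,k,l,m}h(w_{lm}^*\,a\,v_{jk})\,w_{lm}v_{jk}^*.
\end{equation}
Here $\|w_{lm}v_{jk}^*\|_W\leq1$ and $|h(w_{lm}^*av_{jk})|\leq\|a\|\,\|w_{lm}\|_2\|v_{jk}\|_2$. Since $\sum_{j,k}\|v_{jk}\|_2^2=\dim(v)$, we have $\sum_{j,k}\|v_{jk}\|_2\leq\dim(v)^{3/2}$. So each inner sum in \eqref{absorption} has norm at most $D(N)^3\|a\|$ in $W(G)$.

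The inner sum vanishes unless $w\subset s\otimes v$ for some $s\in\hatG$ with $|s|\leq n$. Write $w\sim v$ in this case. The inclusion $w\subset s\otimes v$ is equivalent to $v\subset\overline s\otimes w$. It follows that the relation is symmetric, and also that $\dim(w)\geq\dim(v)/\dim(s)$. Hence $s\otimes v$ has at most $\dim(s)^2$ irreducible summands, and each $v$ is related to at most $b(n)$ representations. The claim follows from
$$\sum_{w\sim v}c_vc_w\leq\frac12\sum_{w\sim v}(c_v^2+c_w^2)\leq b(n).\qedhere$$
\end{proof}

It remains to invert $T$ on $V_n$ in the norm of $C(G)$. Lemma \ref{folner} makes $T$ close to the identity only in the norm of $A(G)$, so the Neumann series would cost the full exponential factor in \eqref{crude}. We avoid this with the following application of the two-constants principle.

\begin{lemma}\label{inversion}
Let $S$ be a contraction on a complex Banach space. Suppose that $\|(S-1)^k\|\leq K\sigma^k$ for all $k\geq0$, where $K\geq1$ and $0<\sigma\leq1/4$. Then $S$ is invertible and
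$$\|S^{-1}\|\leq K^{4\sigma}/\sigma.$$
\end{lemma}

\begin{proof}
The resolvent $R(z)=(z-S)^{-1}=\sum_{k\geq0}(z-1)^{-k-1}(S-1)^k$ exists and is holomorphic for $|z-1|>\sigma$. The series gives $\|R(z)\|\leq K/\sigma$ on the circle $|z-1|=2\sigma$. Since $S$ is a contraction, $\|R(z)\|\leq1/\sigma$ on the circle $|z|=1+\sigma$. Consider
$$\Omega=\{z:\ |z|<1+\sigma,\ |z-1|>2\sigma\},\qquad g(z)=\frac{4\sigma}{1+2\sigma-z}.$$
The function $g$ is holomorphic near $\overline\Omega$. Its real part is positive on $\overline\Omega$ and equals $1$ where $|z-1|=2\sigma$. Hence $\|K^{-g(z)}R(z)\|\leq1/\sigma$ on the boundary of $\Omega$. By the maximum principle the same holds at $0\in\Omega$, where $R(0)=-S^{-1}$ and $g(0)\leq4\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nikolskii}]
The operator $T$ multiplies each coefficient matrix $\Lambda_v$ on the left by the transpose of $(\id\otimes\omega)(v)$. By Lemma \ref{folner}, $\|(T-1)a\|_1\leq\sigma\|a\|_1$ for $a\in V_n$. Together with \eqref{crude}, this gives
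$$\|(T-1)^ka\|\leq\|(T-1)^ka\|_1\leq\sigma^k\qdim(u)^n\|a\|,\qquad a\in V_n.$$
So Lemma \ref{inversion} applies to the restriction $S$ of $T$ to $(V_n,\|\cdot\|)$, with $K=\qdim(u)^n$. Now write $a=T(S^{-1}a)$ and use Lemma \ref{smoothing}.
\end{proof}

Let us denote the best constant by
$$M(u,n)=\sup\{\|a\|_W:\ a\in V_n,\ \|a\|\leq1\}.$$
It is finite, at least $1$, and non-decreasing in $n$.

\begin{cor}\label{constants}
Let $u$ be a symmetric representation of $G$.
\begin{itemize}
\item[{\rm a)}] If $b(n)$ is polynomially bounded, so is $M(u,n)$.
\item[{\rm b)}] If $\log D(n)=O(n^\alpha)$ and $\log b(n)=O(n^\beta)$, with $\alpha,\beta>0$ and $\alpha+\beta<1$, then $\log M(u,n)=O(n^\kappa)$ for some $\kappa<1$.
\item[{\rm c)}] If $G$ is of Kac type then $M(u,n)\leq b(n)^{1/2}$.
\end{itemize}
\end{cor}

\begin{proof}
For a), apply Theorem \ref{nikolskii} with $\sigma=1/(4n)$ and $N=n^3$. This is allowed for large $n$, because $n\delta_N=O(n^{-2}\log n)$.

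For b), choose $p$ with $1/(1-\beta)<p<1/\alpha$, and then $0<\eta<p(1-\beta)-1$. Take $\sigma=n^{-\eta}/4$ and $N=\lceil n^p\rceil$. Then $n\delta_N=O(n^{1-p(1-\beta)})=o(\sigma)$, so the theorem applies for large $n$ and gives
$$\log M(u,n)=O(\log n+n^{1-\eta}+n^\beta+n^{p\alpha}).$$
Statement c) follows from the first inequality in \eqref{crude}.
\end{proof}

\section{Growth and $^*$--regularity}\label{regularity}

We now come to the main result. By Prop. \ref{basic} c), each of its three cases contains \cite[Theorem 6.2]{DPR}. Case a) is a special case of b).

\begin{thm}\label{main}
Let $G$ be a compact quantum group satisfying one of the following conditions:
\begin{itemize}
\item[{\rm a)}] $G$ has polynomial growth;
\item[{\rm b)}] for every representation $u$ there are $\alpha,\beta>0$ with $\alpha+\beta<1$ such that $\log D(u,n)=O(n^\alpha)$ and $\log b(u,n)=O(n^\beta)$;
\item[{\rm c)}] $G$ is of Kac type and $\sum_{n\geq1}n^{-2}\log b(u,n)<\infty$ for every representation $u$.
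\end{itemize}
Then $\I\cap W(G)$ is dense in $\I$ for every closed ideal $\I$ of $C(G)$. Consequently, $A^\sharp(G)$ is $^*$--regular and has a unique $C^*$--norm. In case {\rm c)}, these statements hold for $A(G)$.
\end{thm}

By Cor. \ref{constants}, in all three cases the sequence $M(n)=M(u,n)$ satisfies
\begin{equation}\label{BD}
\sum_{n\geq1}\frac{\log M(n)}{n^2}<\infty
\end{equation}
for every symmetric $u$. This allows a functional calculus based on the Chebyshev polynomials $P_n(\cos x)=\cos nx$. The next lemma is a form of the classical construction of cut-off functions \cite{Ingham}. We give the proof because $M(n)$ is not assumed submultiplicative.

\begin{lemma}\label{cutoff}
Let $M(n)\geq1$ be a non-decreasing sequence satisfying \eqref{BD}. Let $\psi:[-1,1]\to{\mathbb R}$ be continuous and let $\eta>0$. There is a function $\varphi=\sum_{n\geq0}\lambda_nP_n$ on $[-1,1]$ such that
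\begin{itemize}
\item[{\rm a)}] $\sum_n|\lambda_n|M(n)<\infty$,
\item[{\rm b)}] for every $t$, $\varphi(t)$ lies in the convex hull of $\{\psi(s):|s-t|\leq\eta\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Set $m_j=j+\lceil\log M(2^{j+1})\rceil$. Grouping the terms of \eqref{BD} in dyadic blocks and using monotonicity, we find $\sum_jm_j2^{-j}<\infty$. Choose $J$ with $e\sum_{j\geq J}m_j2^{-j}\leq\eta$. Let $X$ be a sum of independent random variables, of which $m_j$ are uniformly distributed on $[-e2^{-j},e2^{-j}]$ for each $j\geq J$. Then $X$ is symmetric and $|X|\leq\eta$. For $j\geq J$ and $n\geq2^j$,
$$|{\mathbb E}\cos nX|\leq\left|\frac{\sin(ne2^{-j})}{ne2^{-j}}\right|^{m_j}\leq e^{-m_j}.$$
The function $x\mapsto{\mathbb E}\,\psi(\cos(x+X))$ is continuous, even and $2\pi$-periodic. It therefore has the form $\varphi(\cos x)$, and $\varphi$ satisfies b). Its $n$-th cosine coefficient $\lambda_n$ is that of $\psi\circ\cos$ multiplied by ${\mathbb E}\cos nX$. Hence
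$$\sum_{2^j\leq n<2^{j+1}}|\lambda_n|M(n)\leq2\|\psi\|_\infty\,2^je^{-j},\qquad j\geq J.$$
This proves a), and shows that the series converges uniformly to $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\I$ be a proper closed ideal. It is enough to approximate a selfadjoint $x\in\I$ with $\|x\|<1$. Given $\eta>0$, pick a selfadjoint $a\in\Q_G$ with $\|a\|\leq1$ and $\|a-x\|\leq\eta$, and a symmetric $u$ with $a\in V_1$. Apply Lemma \ref{cutoff} to $M(n)=M(u,n)$ and
$$\psi(t)={\rm sgn}(t)\max\{|t|-2\eta,0\}.$$
The resulting function $\varphi$ vanishes for $|t|\leq\eta$ and satisfies $|\varphi(t)-t|\leq3\eta$ on $[-1,1]$.

Since $P_n(a)\in V_n$ and $\|P_n(a)\|\leq1$, we have $\|P_n(a)\|_W\leq M(n)$. So the series $\varphi(a)=\sum_n\lambda_nP_n(a)$ converges absolutely in $W(G)$. The image of $a$ in $C(G)/\I$ has norm at most $\eta$, whence $\varphi(a)\in\I$. Finally, $\|\varphi(a)-x\|\leq4\eta$. Thus $\I\cap W(G)$ is dense in $\I$, and the remaining assertions follow from Prop. \ref{basic}.
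\end{proof}

\begin{ex}
Condition a) holds whenever $G$ has the fusion rules and vector dimensions of a compact Lie group \cite[Sect. 3]{DPR}, in particular for all $q$-deformations $K_q$.

Let $\Gamma$ be the first Grigorchuk group, whose growth is at most $\exp(Cn^{0.77})$ \cite{Bartholdi}. The product $K_q\times\widehat\Gamma$, with $K$ simple and $0<q<1$, is neither of Kac type nor of polynomial growth. It satisfies b), because its sequences $D(u,n)$ are polynomially bounded.

Condition c) allows growth as fast as $\exp(n/(\log n)^{1+\varepsilon})$. It shows in particular that $\ell^1(\Gamma)$, which is mentioned in \cite[Sect. 6]{DPR} as a possible counterexample to $C^*$--uniqueness, is $^*$--regular.
\end{ex}

\begin{rem}
Under the hypotheses of Theorem \ref{main}, the closure $B$ in $A^\sharp(G)$ of any unital $^*$--subalgebra ${\mathcal B}\subset\Q_G$ is $^*$--regular. This applies, for instance, to quantum homogeneous spaces. Indeed, \eqref{BD} implies $\log M(n)=o(n)$, so $\lim_n\|a^n\|_\sharp^{1/n}\leq\|a\|$ for $a\in{\mathcal B}$. Applying this to $a^*a$, we see that $C^*(B)$ is the closure of ${\mathcal B}$ in $C(G)$. In the proof above we may then take $a\in{\mathcal B}$, so that $\varphi(a)\in B$.
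\end{rem}

\begin{rem}
We do not know whether the Kac assumption can be dropped from c) for $A^\sharp(G)$, nor whether subexponential growth alone suffices, even for discrete groups. The latter would require a different method: for $M(n)=\exp(n/\log n)$ the functions in Lemma \ref{cutoff} a) form a quasianalytic class.
\end{rem}

\section{The $^\bullet$--involution and the scaling group}\label{bullet}

We finally show that the passage from $A(G)$ to $W(G)$ is necessary. For $z\in{\mathbb C}$, the formula
$$\tau_z(v_{jk})=(F_{v,j}/F_{v,k})^{iz}\,v_{jk}$$
defines an algebra automorphism of $\Q_G$, with $\tau_z\tau_{z'}=\tau_{z+z'}$ and $\tau_z(a)^*=\tau_{\overline z}(a^*)$. The $\tau_t$ with $t$ real form the {\it scaling group}. They extend to a pointwise norm continuous group of $^*$--automorphisms of $C(G)$, and also to the von Neumann algebra $L^\infty(G)=\pi_h(C(G))''$ of the Haar state. By \cite[Theorem 7.1]{DPR},
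$$a^\bullet=\tau_{i/2}(a)^*$$
extends to an isometric involution of $A(G)$, which equals $^*$ for Kac type. We write $A(G)^\bullet$ for the resulting Banach $^*$--algebra.

\begin{thm}\label{obstruction}
Let $G$ be a compact quantum group.
\begin{itemize}
\item[{\rm a)}] The map $\theta=\tau_{i/4}$ extends to an injective $^*$--homomorphism $A(G)^\bullet\to C(G)$, which identifies $C^*(A(G)^\bullet)$ with $C(G)$.
\item[{\rm b)}] Suppose that $A(G)^\bullet$ is $^*$--regular, or that $A(G)$ has dense intersection with each closed ideal of $C(G)$. Then each closed ideal of $C(G)$ is invariant under the scaling group.
\end{itemize}
\end{thm}

The reason is that the elements of $A(G)$ are analytic for the scaling group. For a closed ideal $\I$ of $C(G)$ and $s>0$, consider the closed ideals
$$\I_s=\{x\in C(G):\ \tau_t(x)\in\I\text{ for }|t|\leq s\},\qquad\I_\infty=\bigcap_{s>0}\I_s.$$
The last one is the largest invariant ideal contained in $\I$.

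\begin{lemma}\label{strip}
For $0\leq{\rm Im}\,z\leq1/2$, the map $\tau_z$ extends to an injective contractive homomorphism $A(G)\to C(G)$. For every closed ideal $\I$ and every $s>0$,
$$\I_s\cap\tau_z(A(G))\subset\I_\infty.$$
\end{lemma}

\begin{proof}
For $a\in\Q_G$, the entire function $z\mapsto\tau_z(a)$ is bounded on the strip. Its norm is $\|a\|$ on the lower edge and $\|a^\bullet\|$ on the upper edge, and both are at most $\|a\|_1$. By the three lines theorem, $\|\tau_z(a)\|\leq\|a\|_1$ on the whole strip. Hence $\tau_z$ extends to $A(G)$, and for every $a\in A(G)$ the function $z\mapsto\tau_z(a)$ is continuous on the strip and holomorphic inside.

If $\tau_z(a)\in\I_s$, the image of this function in $C(G)/\I$ vanishes on the segment $z+[-s,s]$. It then vanishes on the whole strip, by the identity theorem, preceded by Schwarz reflection if the segment lies on an edge. So $\tau_z(a)\in\I_\infty$, and also $a=\tau_0(a)\in\I$. The case $\I=0$ gives injectivity.
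\end{proof}

\begin{proof}[Proof of Theorem \ref{obstruction}]
For $a\in\Q_G$ we have $\theta(a^\bullet)=\tau_{-i/4}(a^*)=\theta(a)^*$. By Lemma \ref{strip}, $\theta$ extends as stated. If $\pi$ is a $^*$--representation of $A(G)^\bullet$, then $\pi\circ\theta^{-1}$ is a $^*$--representation of $\Q_G$. Thus $\|\pi(a)\|\leq\|\theta(a)\|$ on $\Q_G$, and on $A(G)$ by continuity. This proves a).

Under either hypothesis of b), there is $z\in\{0,i/4\}$ such that $\tau_z(A(G))$ has dense intersection with every closed ideal. Lemma \ref{strip} then gives $\I_s=\I_\infty$ for all $s>0$. Since $C(G)/\I_s$ embeds isometrically into $\prod_{|t|\leq s}C(G)/\I$, every $x\in\I$ satisfies
$${\rm dist}(x,\I_\infty)=\sup_{|t|\leq s}{\rm dist}(\tau_t(x),\I)\leq\sup_{|t|\leq s}\|\tau_t(x)-x\|.$$
Letting $s\to0$, we obtain $\I=\I_\infty$.
\end{proof}

We shall use the following theorem of Krajczok \cite{Krajczok}, which settles a conjecture of Krajczok and So\l tan: a second countable compact quantum group whose scaling automorphisms are all inner in $L^\infty(G)$ is of Kac type.

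\begin{cor}\label{typeI}
Suppose that $C(G)$ is separable of type I and that $\sum_nn^{-2}\log b(u,n)<\infty$ for every $u$. Then $A(G)^\bullet$ is $^*$--regular if and only if $G$ is of Kac type.
\end{cor}

\begin{proof}
Sufficiency is Theorem \ref{main} c). For necessity, we use the decomposition theory of separable type I $C^*$--algebras \cite[4.6, 8.6]{DixmierBook}. The von Neumann algebra $L^\infty(G)$ is of type I, and its centre is the $L^\infty$--algebra of a measure on the spectrum of $C(G)$, whose Borel structure is generated by the open sets. In other words, the centre is generated by the support projections of the $\pi_h(\I)$, where $\I$ runs over the closed ideals. By Theorem \ref{obstruction}, each $\tau_t$ fixes these projections, hence the whole centre. An automorphism of a type I von Neumann algebra which fixes the centre pointwise is inner \cite{Kaplansky}, so Krajczok's theorem applies.
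\end{proof}

In particular, $A(K_q)^\bullet$ is not $^*$--regular for $K$ simple and $0<q<1$, since $C(K_q)$ is of type I \cite{NT}. For $\SU_q(2)$ more is true. The ideals used below are of the kind considered for $\Q_G$ in \cite[Sect. 3]{CS}.

\begin{prop}\label{suq2}
Let $G=\SU_q(2)$, with $0<|q|<1$. There is a nonzero closed ideal $\J$ of $C(G)$ such that
$$\J\cap A(G)=\J\cap\theta(A(G))=0.$$
Hence every subalgebra of $A(G)$ which contains $\Q_G$ and is stable under $^*$, or under $^\bullet$, has more than one $C^*$--norm for that involution.
\end{prop}

\begin{proof}
Let $\alpha=u_{11}$ and $\gamma=u_{21}$ be the standard generators. The element $\gamma$ is normal. For $\zeta\in{\mathbb T}$, the formulas
$$\pi_\zeta(\alpha)e_k=\sqrt{1-q^{2k}}\,e_{k-1},\qquad\pi_\zeta(\gamma)e_k=\zeta q^ke_k,\qquad k\geq0,$$
define a separating family of representations of $C(G)$ \cite{Woronowicz}. The matrix $F_u$ is diagonal with eigenvalues $|q|^{\pm1}$, so $\tau_t(\alpha)=\alpha$ and $\tau_t(\gamma)=e^{ict}\gamma$ for some real $c\neq0$.

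Take $\I=\ker\pi_1$. Then $\I_\infty=\bigcap_\zeta\ker\pi_\zeta=0$. For $s=\pi/(2|c|)$, the ideal $\J=\I_s$ is the common kernel of the $\pi_\zeta$ with ${\rm Re}\,\zeta\geq0$. Let $f$ be a continuous function with $f(-1)=1$, supported in $\{z:|z|>|q|,\ {\rm Re}\,z<0\}$. Then $f(\gamma)\in\J$ and $\pi_{-1}(f(\gamma))\neq0$, so $\J\neq0$. Both intersections vanish by Lemma \ref{strip}.

It follows that $a\mapsto\|a+\J\|$ and $a\mapsto\|\theta(a)+\J\|$ are $C^*$--norms for $^*$ and $^\bullet$ respectively. As $\Q_G$ is dense in $C(G)$ and $\J\neq0$, they differ from $\|a\|$ and $\|\theta(a)\|$ already on $\Q_G$.
\end{proof}

Thus Beurling-Fourier subalgebras with exponential weights, suggested in \cite[Sect. 7]{DPR}, cannot be $^*$--regular for $\SU_q(2)$. We end by showing that the type I hypothesis in Cor. \ref{typeI} is needed, using a crossed product in the spirit of \cite[Sect. 4]{CS}.

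\begin{ex}
Let $C(G)=C(\SU_q(2))\rtimes{\mathbb Z}$, where the generator acts by a scaling automorphism rotating $\gamma$ through an irrational multiple of $2\pi$, and the implementing unitary $U$ is group-like. The irreducible representations of $G$ are the products of those of $\SU_q(2)$ with the powers of $U$. So $G$ has polynomial growth and is not of Kac type. We claim that $A(G)^\bullet$ is $^*$--regular.

The closed ideal of $C(\SU_q(2))$ generated by $\gamma$ is essential and isomorphic to ${\mathcal K}\otimes C({\mathbb T})$, with ${\mathbb Z}$ acting by the rotation of ${\mathbb T}$. Hence the closed ideal $\J$ of $C(G)$ generated by $\gamma$ is essential and simple, being the stabilisation of an irrational rotation algebra. Moreover $C(G)/\J=C({\mathbb T}^2)$. The elements $\alpha^mU^k$ and $\alpha^{*m}U^k$ lie in the unit ball of $A(G)$, since $\alpha^*=u_{22}$, and they are fixed by $\theta$. So the image of $\theta(A(G))$ in $C({\mathbb T}^2)$ contains $A({\mathbb T}^2)$.

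A nonzero closed ideal $\I$ contains $\J$. The closure of $\I\cap\theta(A(G))$ is an ideal containing $\gamma$, and therefore $\J$. Its image in $C({\mathbb T}^2)$ contains $(\I/\J)\cap A({\mathbb T}^2)$, which is dense in $\I/\J$. This closure is therefore $\I$, as claimed.
\end{ex}

\begin{thebibliography}{99}

\bibitem{BV} T. Banica, and R. Vergnioux, \emph{Growth estimates for discrete quantum groups}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{12} (2009), 321--340.

\bibitem{Barnes} B. A. Barnes, \emph{The properties $^*$--regularity and uniqueness of $C^*$--norm in a general $^*$--algebra}, Trans. Amer. Math. Soc. \textbf{279} (1983), 841--859.

\bibitem{Bartholdi} L. Bartholdi, \emph{The growth of Grigorchuk's torsion group}, Int. Math. Res. Notices (1998), no. 20, 1049--1054.

\bibitem{BLSV} J. Boidol, H. Leptin, J. Sch\"urmann, and D. Vahle, \emph{R\"aume primitiver Ideale von Gruppenalgebren}, Math. Ann. \textbf{236} (1978), 1--13.

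\bibitem{BDS} M. Brannan, M. Daws, and E. Samei, \emph{Completely bounded representations of convolution algebras of locally compact quantum groups}, arXiv:1107.2094.

\bibitem{BY} M. Brannan, and S.-G. Youn, \emph{On the similarity problem for locally compact quantum groups}, arXiv:1709.08032.

\bibitem{CS} M. Caspers, and A. Skalski, \emph{On $C^*$--completions of discrete quantum group rings}, arXiv:1812.06343.

\bibitem{CW} L. Chen, and Q. Wang, \emph{Spectral invariance and Gevrey regularity for groups with strongly subexponential growth}, arXiv:2607.03074.

\bibitem{DPR} A. D'Andrea, C. Pinzari, and S. Rossi, \emph{Polynomial growth of discrete quantum groups, topological dimension of the dual and $^*$--regularity of the Fourier algebra}, arXiv:1602.07496.

\bibitem{Dixmier} J. Dixmier, \emph{Op\'erateurs de rang fini dans les repr\'esentations unitaires}, Publ. Math. I.H.E.S. \textbf{6} (1960), 13--25.

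\bibitem{DixmierBook} J. Dixmier, $C^*$--algebras, North-Holland, 1977.

\bibitem{Domar} Y. Domar, \emph{Harmonic analysis based on certain commutative Banach algebras}, Acta Math. \textbf{96} (1956), 1--66.

\bibitem{DLM} J. Dziuba\'nski, J. Ludwig, and C. Molitor-Braun, \emph{Functional calculus in weighted group algebras}, Rev. Mat. Complut. \textbf{17} (2004), 321--357.

\bibitem{Flores} F. I. Flores, \emph{Polynomial growth and functional calculus in algebras of integrable cross-sections}, arXiv:2401.09730.

\bibitem{FL} U. Franz, and H. H. Lee, \emph{Beurling-Fourier algebras of compact quantum groups: characters and finite dimensional representations}, arXiv:1807.02753.

\bibitem{Ingham} A. E. Ingham, \emph{A note on Fourier transforms}, J. London Math. Soc. \textbf{9} (1934), 29--32.

\bibitem{Kaplansky} I. Kaplansky, \emph{Algebras of type I}, Ann. of Math. \textbf{56} (1952), 460--472.

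\bibitem{Krajczok} J. Krajczok, \emph{Scaling automorphisms of compact quantum groups}, arXiv:2608.07089.

\bibitem{LV} H. Lee, and C. Voigt, \emph{Beurling-Fourier algebras of $q$-deformations of compact semisimple Lie groups and complexification}, arXiv:2407.02132.

\bibitem{NT} S. Neshveyev, and L. Tuset, \emph{Quantized algebras of functions on homogeneous spaces with Poisson stabilizers}, Comm. Math. Phys. \textbf{312} (2012), 223--250.

\bibitem{NTbook} S. Neshveyev, and L. Tuset, Compact quantum groups and their representation categories, Cours Sp\'ecialis\'es \textbf{20}, Soc. Math. France, 2013.

\bibitem{SS} E. Samei, and V. Shepelska, \emph{Norm-controlled inversion in weighted convolution algebras}, J. Fourier Anal. Appl. \textbf{25} (2019), 3018--3044.

\bibitem{Woronowicz} S. L. Woronowicz, \emph{Twisted $\SU(2)$ group. An example of a non-commutative differential calculus}, Publ. Res. Inst. Math. Sci. \textbf{23} (1987), 117--181.

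\end{thebibliography}
\end{document}
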